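\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\per}{{\rm per}}
\newcommand{\lcp}{{\rm lcp}}

\title{Optimal searching of maximal subrepetitions\\ over ordered alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A maximal $\delta$-subrepetition is a factor with exponent in $[1+\delta,2)$
whose minimal period grows under every extension. We give a deterministic
algorithm that reports all maximal $\delta$-subrepetitions of a word of
length~$n$ in $O(n/\delta)$ time and $O(n)$ working space. This time is optimal
in the worst case. It improves Kolpakov's bound
$O(\frac{n}{\delta}\log\frac{1}{\delta})$ and solves the problem he left open.
The earlier bound assumes an integer alphabet, whereas ours holds for every
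ordered alphabet, with letters accessed only by comparisons.
\end{abstract}

Throughout, $w=w[1]\ldots w[n]$ is a word and $w[b..e]$ is its {\it factor}
occupying the interval of positions $[b,e]$. A positive integer $p$ is a
{\it period} of this factor if $w[x]=w[x+p]$ whenever $b\le x\le e-p$. We write
$\per(u)$ for the minimal period of a factor~$u$ and call $|u|/\per(u)$ its
{\it exponent}. A factor is a {\it repetition} if its exponent is at least~2.
For $0<\delta<1$, it is a {\it $\delta$-subrepetition} if its exponent lies in
$[1+\delta,2)$. A factor of either kind is {\it maximal} if adding an adjacent
letter of~$w$, on either side, increases its minimal period.

We use the word RAM with $\Theta(\log n)$-bit machine words, and logarithms are
binary. An {\it integer alphabet} is $\{0,\ldots,K-1\}$ with
$2\le K\le n^{O(1)}$. Over an {\it ordered alphabet} the only operation on
letters is a constant-time comparison with outcome $<$, $=$ or $>$. Working space
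is counted in machine words and excludes the write-only output. All algorithms
are deterministic unless stated otherwise.

Maximal repetitions are well understood. Kolpakov and Kucherov~\cite{KK}
computed them in linear time over a fixed alphabet and proved the following
bound, later sharpened to $3n$ in~\cite{Runs}.
\begin{theorem}[\cite{KK}]
The exponents of the maximal repetitions of~$w$ sum to $O(n)$.
\label{sumexp}
\end{theorem}
Linear time over ordered alphabets came much later. It was conjectured by
Kosolobov~\cite{Kos16} and achieved by Ellert and Fischer~\cite{EF}.

We use two kinds of queries. An {\it extension query} asks for the length
$\lcp(x,y)$ of the longest common prefix of $w[x..n]$ and $w[y..n]$, or for the
length of the longest common suffix of $w[1..x]$ and $w[1..y]$. A {\it border
query} is given a factor~$u$ and an integer $d\ge1$, and asks for all
$\beta\in[d,2d)$ such that the prefix and the suffix of~$u$ of length~$\beta$
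are equal. These numbers form an arithmetic progression and are returned in that
form. Border queries are a special case of the prefix-suffix queries
of~\cite{KRRW}.
\begin{theorem}[\cite{KeKo,KRRW}]
A word of length~$n$ over an integer alphabet can be preprocessed in $O(n)$ time
and space so that extension and border queries take $O(1)$ time. If the word is
given packed into $O(n\log K)$ bits, then $O(n/\log_K n)$ time and space suffice.
\label{queries}
\end{theorem}
We also need the dynamic words of Mehlhorn, Sundar and Uhrig, in the following
weakened form.
\begin{theorem}[\cite{MSU}]
A family of words over integer symbols can be maintained under creating a
one-symbol word, concatenating, splitting and testing equality, without
destroying the arguments. If all lengths and the number of operations are
$m^{O(1)}$, then each operation takes $O(\log^3 m)$ time.
\label{dynamic}
\end{theorem}

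Maximal factors of exponent below~2 were counted in~\cite{KKO}, and the following
problem was studied in~\cite{KPPK}.
\begin{problem}
Given $w$ and $\delta$, report every maximal $\delta$-subrepetition of~$w$
together with its minimal period.
\label{mainprob}
\end{problem}
The algorithms of~\cite{KPPK} take $O(n\log\log n/\delta^2)$ time over a fixed
alphabet, or $O(n\log n+\frac{n}{\delta^2}\log\frac1\delta)$ expected time. The
output was then shown to have size $O(n/\delta)$, and $O(n/\delta)$ candidates
containing it were computed in optimal time~\cite{CKK,GIIKM}. Testing each
candidate with $O(\log\frac1\delta)$ border queries~\cite{KRRW} gives
$O(\frac n\delta\log\frac1\delta)$ time over an integer alphabet.
Kolpakov~\cite{Kol22} obtained the same bound by a sweep with balanced search
trees, and asked whether $O(n/\delta)$ is possible. We know of no later
improvement. Over an ordered alphabet, sorting the letters adds $O(n\log n)$ to
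these bounds.

We solve Problem~\ref{mainprob} in $O(n/\delta)$ time and $O(n)$ working space
over every ordered alphabet (Theorem~\ref{main}).
Sections~\ref{secrep}--\ref{secalg} treat integer alphabets. The idea is to let
candidates with nearby endpoints share their border queries.
Sections~\ref{seclce} and~\ref{secred} reduce ordered alphabets to integer ones.

\section{Repeats}
\label{secrep}

A {\it repeat} is a triple $\sigma=(b,e,p)$ such that $p\le e-b$ and $p$ is a
period of $w[b..e]$. Its {\it length} is $e-b+1$. Its {\it copies} are the equal
factors $w[b..e-p]$ and $w[b+p..e]$, and their length is always denoted by
$c=e-b+1-p$. The repeat is {\it maximal} if neither $(b-1,e,p)$ nor $(b,e+1,p)$
is a repeat. Every repeat has a unique {\it maximal extension} with the same~$p$,
which two extension queries find. Following~\cite{KPPK,Kol22}, we call a maximal
repeat {\it principal} if $p=\per(w[b..e])$. The definitions give the following.
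\begin{proposition}
The factor $w[b..e]$ is a maximal $\delta$-subrepetition with minimal period~$p$
if and only if $(b,e,p)$ is a principal repeat with $\delta p\le c<p$.
\label{corresp}
\end{proposition}

We assume that the test $\delta p\le c$ takes constant time. Since $c/p>1/n$ for
every repeat, we may also assume $\delta\ge1/n$.

An {\it $\alpha$-repeat} is a repeat with $p\le\alpha c$. Those with $c<p$ are
known as {\it $\alpha$-gapped repeats}.
\begin{theorem}[\cite{CKK,GIIKM}]
For every $\alpha>1$, the word $w$ has $O(\alpha n)$ maximal $\alpha$-gapped
repeats.
\label{gapped}
\end{theorem}
\begin{proposition}
For every $\alpha>1$, the word $w$ has $O(\alpha n)$ maximal $\alpha$-repeats.
\label{count}
\end{proposition}
{\bf Proof.} By Theorem~\ref{gapped}, it suffices to count the maximal repeats
with $c\ge p$. For such a repeat $u=w[b..e]$ has length at least $2p$, so
$\per(u)$ divides~$p$ by the periodicity lemma. An extension of~$u$ preserving
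$\per(u)$ would preserve~$p$, so $u$ is a maximal repetition. Given~$u$, there
are at most $|u|/(2\,\per(u))$ choices of~$p$. Now apply Theorem~\ref{sumexp}. \qed

The matching lower bound is known (see~\cite{Kol22}). We include a short proof.
\begin{proposition}
For $n\ge4$ and $1/n\le\delta\le1/2$, some word of length~$n$ has
$\Omega(n/\delta)$ maximal $\delta$-subrepetitions.
\label{lower}
\end{proposition}
{\bf Proof.} Put one letter at all odd positions, and distinct new letters at the
even positions. Any two odd positions $b<e$ give a principal repeat $(b,e,e-b)$
with $c=1$, and $\Omega(n/\delta)$ of these pairs satisfy $e-b\le1/\delta$. \qed

From now on $\alpha=\lceil1/\delta\rceil$, so $2\le\alpha\le n$. Until the end of
Section~\ref{secalg}, the alphabet is an integer alphabet and $w$ has been
preprocessed by Theorem~\ref{queries}.

\section{Cells}

We arrange the intervals of positions in a quadtree. Let $N$ be the least power
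of two greater than~$n$. A {\it cell} of {\it size}~$g$ is a triple $Q=(i,j,g)$,
where $g\le N$ is a power of two and $i,j$ are multiples of~$g$ with $0<i\le N$
and $0\le j<N$. A nonempty interval $[b,e]\subseteq[1,n]$ {\it belongs} to~$Q$ if
$$
i-g<b\le i,\qquad j\le e<j+g.
$$
The {\it root} is $(N,0,N)$. For $g\ge2$, the {\it children} of~$Q$ are the four
cells $(i',j',g/2)$ with $i'\in\{i,i-g/2\}$ and $j'\in\{j,j+g/2\}$. The cells to
which $[b,e]$ belongs form a path from the root to $(b,e,1)$.

Put $\tau(Q)=j-i+1-g$, and let $\tau^-(Q)$ be the value of~$\tau$ at the parent
of~$Q$. For the root put $\tau^-=\tau=1-2N$. On passing from a cell of size~$g$ to
its parent, $j-i$ decreases by $0$, $g$ or $2g$. Hence every cell other than the
root satisfies
\begin{equation}
g\le\tau(Q)-\tau^-(Q)\le3g.
\label{tau}
\end{equation}

The cell $Q$ is {\it active} if $j\le n$ and $-g\le j-i<8\alpha g$.
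\begin{proposition}
The active cells form a subtree containing the root, and there are $O(\alpha n)$
of them.
\label{active}
\end{proposition}
{\bf Proof.} The root is active. Let $(i',j',2g)$ be the parent of an active cell
$(i,j,g)$. Then $j'\le j\le n$ and $-3g\le j'-i'<8\alpha g$. Since $2g$ divides
$j'-i'$, we have $j'-i'\ge-2g$, so the parent is active. There are at most
$(8\alpha+1)N/g$ active cells of size~$g$, and summing over~$g$ gives the
bound. \qed

Let $Q$ be active. If $\tau(Q)\le0$, put $\Pi(Q)=\emptyset$. Otherwise $j-i\ge g$,
and we let $\Pi(Q)$ be the set of periods~$p$ of $w[i..j]$ with
$\tau^-(Q)<p\le\tau(Q)$. For $p\in\Pi(Q)$, let $(b(p),e(p),p)$ be the maximal
extension of $(i,j,p)$, and write $I(p)=[b(p),e(p)]$.
\begin{proposition}
Let $[b,e]$ belong to an active cell~$Q$, and let $p\ge1$ satisfy
$\tau^-(Q)<p\le\tau(Q)$. Then $p$ is a period of $w[b..e]$ if and only if
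$p\in\Pi(Q)$ and $[b,e]\subseteq I(p)$.
\label{inherit}
\end{proposition}
{\bf Proof.} We have $[i,j]\subseteq[b,e]$ and $p\le j-i$. So if $(b,e,p)$ is a
repeat, then $(i,j,p)$ is a repeat with the same maximal extension. The converse
is clear. \qed

Consider a maximal repeat $(b,e,p)$. Along the path of cells to which $[b,e]$
belongs, $\tau$ increases from a negative value to $e-b\ge p$. Exactly one cell
on this path therefore satisfies $\tau^-(Q)<p\le\tau(Q)$. We call it the
{\it home} of the repeat. By Proposition~\ref{inherit}, the repeats whose home is
an active cell~$Q$ are exactly the triples $(b(p),e(p),p)$ such that
$p\in\Pi(Q)$ and $I(p)$ belongs to~$Q$.
\begin{lemma}
Every maximal $\alpha$-repeat has an active home. The number of maximal repeats
with an active home is $O(\alpha n)$.
\label{home}
\end{lemma}
{\bf Proof.} Let $(i,j,g)$ be the home of $(b,e,p)$, and put $\beta=j-i+1-p$.
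By~(\ref{tau}), $g\le\beta<4g$. Since $c=\beta+(i-b)+(e-j)$, we get $g\le c<6g$.
If $p\le\alpha c$, then
$$
0<j-i=p+\beta-1<6\alpha g+4g\le8\alpha g.
$$
As $j\le e\le n$, the home is active. Conversely, if the home is active, then
$p\le j-i<8\alpha g\le8\alpha c$. So the count follows from
Proposition~\ref{count} applied with~$8\alpha$. \qed

The set $\Pi(Q)$ can be large, but it has a short description. A {\it chain} is
an arithmetic progression $p_1<\dots<p_k$ of consecutive elements of $\Pi(Q)$
such that $I(p_1)\subseteq\dots\subseteq I(p_k)$. The next lemma rests on a
standard analysis of two periodic factors, which also underlies the three types
of periodic repeats in~\cite{Kol22}.
\begin{lemma}
For an active cell~$Q$, a partition of $\Pi(Q)$ into at most ten chains can be
computed in $O(1)$ time.
\label{chains}
\end{lemma}
{\bf Proof.} Assume $\tau(Q)\ge1$. By~(\ref{tau}), each $p\in\Pi(Q)$ satisfies
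$j-i+1-p\in[d,2d)$ for $d=g$ or $d=2g$. Fix one of these values of~$d$. The
corresponding elements of $\Pi(Q)$ form an arithmetic progression
$p_1<\dots<p_k$, obtained by truncating the answer to one border query on
$w[i..j]$. It suffices to split this progression into at most five chains. We may
assume $k\ge2$. Let $q<d$ be its difference.

The word $X=w[i..i+d-1]$ occurs at every position $i+p_l$, and consecutive ones
among these occurrences are at distance $q<d$. Hence $(i,i+d-1,q)$ and
$(i+p_1,i+p_k+d-1,q)$ are repeats. Compute their maximal extensions
$(b_1,e_1,q)$ and $(b_2,e_2,q)$.

Let $p$ be a term of the progression. To the left of positions $i$ and $i+p$, the
word follows the $q$-periodic continuation of~$X$ for exactly $i-b_1$ and
$i+p-b_2$ letters respectively. If these numbers differ, the common extension to
the left is the smaller of them. The same argument applies to the right. Thus
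\begin{align*}
b(p)&=\max(b_1,b_2-p) &&\text{if } p\ne b_2-b_1,\\
e(p)&=\min(e_1+p,e_2) &&\text{if } p\ne e_2-e_1.
\end{align*}
The first expression is nonincreasing in~$p$ and the second is nondecreasing. So
the at most two exceptional terms, taken as singletons, and the at most three
stretches around them are chains. \qed

\section{Covering lists}

A maximal repeat is principal exactly when no repeat with a smaller period covers
it. This is the point of view of~\cite{Kol22}. We pass the covering intervals down
the quadtree, in the manner of Warnock's method for hidden surface
removal~\cite{Warnock}.

A list $\Lambda$ of intervals {\it describes $Q$ up to~$t$} if, for every $[b,e]$
belonging to~$Q$,
$$
\per(w[b..e])\le t
\quad\Longleftrightarrow\quad
[b,e]\text{ is contained in a member of }\Lambda.
$$
By Proposition~\ref{inherit}, if $Q$ is active, $\tau^-(Q)<t\le\tau(Q)$ and
$t\notin\Pi(Q)$, then a list describing $Q$ up to $t-1$ also describes it up
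to~$t$. The remaining values of~$t$ are handled one chain at a time.

\begin{lemma}
Let $p_1<\dots<p_k$ be a chain of an active cell~$Q$, and let $\Lambda$
describe~$Q$ up to $p_1-1$. Suppose that exactly $h$ of the intervals $I(p_l)$
belong to~$Q$. In $O(1+|\Lambda|+h)$ time we can list the corresponding $h$
repeats and decide which of them are principal. Moreover, $\Lambda$ together with
$I(p_k)$ describes $Q$ up to~$p_k$.
\label{scan}
\end{lemma}
{\bf Proof.} The intervals $I(p_l)$ are nested and all contain $[i,j]$. So those
belonging to~$Q$ are $I(p_1),\ldots,I(p_h)$, and we find them with $O(h+1)$
extension queries.

Let $l\le h$. By Proposition~\ref{inherit}, the $l$-th repeat fails to be
principal exactly when $I(p_l)$ is contained in a member of~$\Lambda$ or in some
$I(p_{l'})$ with $l'<l$. The second alternative is equivalent to $l>1$ and
$I(p_l)=I(p_{l-1})$. To test the first, keep a pointer into~$\Lambda$ and advance
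it until it reaches a member containing $I(p_l)$, or the end of the list. A member
that does not contain $I(p_l)$ contains no later interval of the chain, so the
pointer never has to move back. This proves the time bound.

The last statement follows from Proposition~\ref{inherit}, because $I(p_k)$
contains every $I(p_l)$. \qed

\begin{lemma}
Let $\Lambda$ describe a cell up to~$t$, and let $Q$ be a child of this cell. In
$O(1+|\Lambda|)$ time we can select a sublist that describes $Q$ up to~$t$ and has
at most two members not belonging to~$Q$.
\label{restrict}
\end{lemma}
{\bf Proof.} Let $Q=(i,j,g)$. Delete each member $[b,e]$ with $b>i$ or $e<j$, as it
contains no interval belonging to~$Q$. Among the remaining members with
$b\le i-g$, the left endpoint is irrelevant to containing such an interval, so
keep just one with the largest~$e$. Similarly, among the remaining members with
$b>i-g$ and $e\ge j+g$, keep just one with the smallest~$b$. All other members
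belong to~$Q$, and we keep them. \qed

\section{Algorithm for integer alphabets}
\label{secalg}

We traverse the active cells depth first. A cell~$Q$ receives a list $\Lambda_Q$
that describes it up to $\tau^-(Q)$. The root receives the empty list. At $Q$ we
perform three steps.
\begin{enumerate}
\item Partition $\Pi(Q)$ into chains by Lemma~\ref{chains}.
\item Take the chains in increasing order. For each, apply Lemma~\ref{scan} to the
current list, report the principal repeats with $\delta p\le c<p$, and append the
last interval of the chain to the list. We say that this entry is {\it created}
at~$Q$.
\item The list now describes $Q$ up to $\tau(Q)$. Visit each active child, giving
it the sublist from Lemma~\ref{restrict}.
\end{enumerate}
By Lemma~\ref{home}, every maximal $\alpha$-repeat is examined exactly once, at its
home. By Lemma~\ref{scan} and Proposition~\ref{corresp}, the output is correct.
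The running time depends on the fact that the lists have constant average length.

\begin{lemma}
The sum of $|\Lambda_Q|$ over all active cells is $O(\alpha n)$.
\label{lists}
\end{lemma}
{\bf Proof.} Entries of $\Lambda_Q$ not belonging to~$Q$ contribute at most two per
cell, hence $O(\alpha n)$ in total. We charge every other entry to the cell where
it was created.

Suppose an entry is created at $(i,j,g)$, and put $d=(j-i)/g$. Then $d$ is an
integer with $1\le d<8\alpha$. A descendant $(i',j',g/2^k)$ has $j'-i'\ge dg$, so
it can be active only if $2^kd<8\alpha$. An interval belongs to only one cell of
each size. Hence the entry is charged at most $\log(8\alpha/d)$ times.

There are at most $N/g$ cells with given $g$ and~$d$, and each creates at most ten
entries. With $D=8\alpha$, the total charge is therefore at most
$$
10\sum_{g}\frac Ng\sum_{d=1}^{D}\log\frac Dd
\le20N\log\frac{D^D}{D!}\le20ND\log3=O(\alpha n),
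$$
where we used $D!\ge(D/3)^D$. \qed

\begin{theorem}
Over an integer alphabet, Problem~\ref{mainprob} can be solved in $O(n/\delta)$
time and $O(n)$ working space. For a packed word over $K$ letters,
$O(n/\log_K n)$ working space suffices.
\label{integer}
\end{theorem}
{\bf Proof.} A cell~$Q$ costs $O(1+|\Lambda_Q|+h_Q)$ time, where $h_Q$ is the
number of repeats with home~$Q$. These three terms sum to $O(\alpha n)$ by
Proposition~\ref{active}, Lemma~\ref{lists} and Lemma~\ref{home} respectively. The
recursion has depth $O(\log n)$, and a list gains at most ten entries per level.
So only $O(\log^2n)$ space is needed besides that of Theorem~\ref{queries}. \qed

\section{Extension queries over ordered alphabets}
\label{seclce}

Over an ordered alphabet, $q$ extension queries on a word of length~$m$ can be
answered in $O(m\log^*m+q\log\log m)$ time~\cite{GKRW}. We need the first term to
be linear, and we can afford slower queries. We record known equalities by cutting
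and merging intervals. Related manipulations of identified intervals appear in the
orbit counting algorithm of~\cite{AHT}.

\begin{lemma}
Let $v$ be a word of length~$m\ge4$ over an ordered alphabet. Any sequence of
$q=O(m)$ extension queries on~$v$ can be answered online in $O(m+q\log^9m)$ total
time.
\label{lce}
\end{lemma}
{\bf Proof.} We treat the queries $\lcp(x,y)$ with $x\ne y$. Leftward queries use a
second structure for the reversed word. Put $s=\lceil\log m\rceil^3$.

{\it The structure.} A balanced search tree assigns distinct positive integers,
called {\it names}, to the distinct letters inserted into it. Some positions are
{\it named}, meaning that the name of their letter has been recorded at them. The
other positions are partitioned into intervals, called {\it segments}, and the
segments are partitioned into {\it bundles}. All segments of a bundle spell the
same word, whose length is the {\it width} of the bundle. We write $|A|$ for the
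number of segments of a bundle~$A$. Between the rounds described below, $|A|<s$.
Each bundle has its own negative identifier and a list of its segments. A second
search tree holds all segments in order of position, with pointers to their
bundles.

Using Theorem~\ref{dynamic}, we maintain a word $Z$ of length~$m$. It holds the
name at each named position, the identifier of the bundle at the first position of
each segment, and $0$ elsewhere. Extracting or overwriting a factor of~$Z$ takes
$O(1)$ operations. Initially there is a single segment $[1,m]$, and $Z$ is built by
doubling in $O(\log m)$ operations.

A {\it boundary} is a named position, the first position of a segment, or $m+1$.
To {\it cut at~$x$}, we do nothing if $x$ is a boundary. Otherwise we split the
segment containing $x$ just before~$x$, and split all other segments of its bundle
at the same offset. The left parts form one bundle and the right parts another. A
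cut takes $O(s)$ operations on~$Z$ and on the trees.

{\it A query.} Cut at $x$ and at~$y$. Then repeat the following {\it round}, which
starts with $x$ and~$y$ at boundaries. The answer is the total distance by which
they advance.
\begin{enumerate}
\item Find the longest common prefix of $Z[x..m]$ and $Z[y..m]$ by binary search,
and advance $x$ and $y$ past it. Stop if one of them is $m+1$ or both are named.

\item Exchanging $x$ and $y$ if necessary, assume that $x$ starts a segment of a
bundle $A$ of width~$a$. Define $d$ as follows.
\begin{itemize}
\item[(a)] If $y$ starts a segment of a bundle $B$ of width $a'$, put
$d=\min(a,a')$. Here $B\ne A$, since $Z[x]\ne Z[y]$.
\item[(b)] If $y$ is named, let $[y,y+f-1]$ be the longest interval of named
positions starting at~$y$. Put $d=a$ if $y+f$ starts a segment of~$A$, and
$d=\min(a,f)$ otherwise.
\end{itemize}
Compute $h=\min(d,\lcp(x,y))$ by comparing letters of~$v$ one at a time. Stop if
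$h=0$.

\item Cut at $x+h$. Let $A'$ be the bundle, now of width~$h$, that has a segment
starting at~$x$.
\begin{itemize}
\item[(a)] Cut also at $y+h$, and unite $A'$ with the bundle of the segment
starting at~$y$. If the union has at least $s$ segments, remove it and name all
its positions. To do so, look up or insert its $h$ letters in the tree of names,
build the word of their names, and write this word over each of its segments.
\item[(b)] Let $U=Z[y..y+f-1]$. Build the prefix of length~$h$ of $UUU\ldots$ by
doubling and write it over each segment of~$A'$. These positions become named, and
$A'$ is removed.
\end{itemize}

\item Advance $x$ and $y$ by~$h$. Stop if $h<d$.
\end{enumerate}

{\it Correctness.} If two boundaries hold the same symbol of~$Z$, then either they
carry the same name or they start segments of the same bundle. By induction,
step~1 passes over equal named letters and whole equal segments, and it ends at
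boundaries. If both of these are named, their names differ, and so do their
letters.

Step~3(a) unites bundles that spell the same word, and it leaves $x+h$ and $y+h$
at boundaries. Step~3(b) clearly writes the correct names if $h\le f$. If $h>f$,
then $y+f$ started a segment of~$A$, so
$$
v[y..y+h-1]=v[x..x+h-1]=v[y+f..y+f+h-1].
$$
Thus $v[y..y+f+h-1]$ has period~$f$, and the names are again correct. Afterwards
$y+h$ is a boundary. This is immediate for $h\le f$, and for $h>f$ the position
$y+h$ has just been named. Finally, a stop in step 2 or~4 occurs at a true
mismatch.

{\it The number of rounds.} Consider the potential $\Phi=\sum_A(2s-|A|)$, summed
over all bundles. No bundle ever has more than $2s-2$ segments, so every term is
positive. Initially $\Phi<2s$. A cut raises $\Phi$ by less than $2s$, a union
lowers it by $2s$, and removing a bundle lowers it. Hence the two initial cuts and
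the last round of a query together raise $\Phi$ by less than $8s$.

In every other round $h=d$, and there are three possibilities.
\begin{itemize}
\item In case (a), at most one of the two cuts has any effect and there is a
union. So $\Phi$ decreases.
\item In case (b) with $d=a$, the bundle $A$ is removed. So $\Phi$ decreases.
\item In case (b) with $d=f<a$, the bundle $A$ is replaced by its right part, and
$\Phi$ is unchanged. The new $x$ starts a segment of this right part. The new $y$
is $m+1$ or starts a segment of a different bundle. So the next round is the last
one or falls under case~(a).
\end{itemize}
It follows that there are $O((q+1)s)$ rounds in total.

{\it The time.} The sum of the widths of all bundles starts at~$m$, is preserved
by cuts, and decreases by at least~$h$ in step~3. So step~2 makes at most $m$
successful letter comparisons overall, and at most one unsuccessful comparison per
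round. Building the word of names in step~3(a) takes $O(h\log^3m)=O(hs)$ time. At
least $hs$ positions then become named for good, so this work totals $O(m)$. The
rest of a round consists of $O(s)$ operations, each taking $O(\log^3m)$ time, and
the same holds for the initial cuts. The number of operations is polynomial
in~$m$, as Theorem~\ref{dynamic} requires. The total time is
$O(m+(q+1)s^2\log^3m)=O(m+q\log^9m)$. \qed

\section{Reduction of the alphabet}
\label{secred}

We first note that the order on the alphabet cannot be dropped. The argument is
modelled on the lower bound of Main and Lorentz for squares~\cite{ML}.
\begin{proposition}
Let $4/n\le\delta\le1/2$. An algorithm for Problem~\ref{mainprob} that only tests
letters for equality needs at least $\frac{n}{8\delta}\ln\frac{\delta n}{4}$ tests
in the worst case.
\end{proposition}
{\bf Proof.} Run the algorithm on a word with distinct letters. Let
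$1/\delta\le p\le n/2$ and $c=\lceil\delta p\rceil$, so that $c<p$ and
$c\le2\delta p$. Suppose that the pair $x,x+p$ is untested for $c$ consecutive
values of $x\in[1,n-p]$. Setting $w[x+p]=w[x]$ for these values changes no outcome
but creates a maximal $\delta$-subrepetition, a contradiction. So at least
$\lfloor(n-p)/c\rfloor\ge n/(8\delta p)$ pairs at distance~$p$ are tested. Summing
over~$p$ gives the bound. \qed

With an order, it is enough to discover the equalities that take part in
$\alpha$-repeats. We build a graph $G$ on the positions of~$w$, whose edges join
positions that were compared and found equal. A repeat $(b,e,p)$ is
{\it certified} if $x$ and $x+p$ are connected in~$G$ for all $x\in[b,e-p]$.

\begin{proposition}
Suppose that a comparison algorithm, correct on all words, answers
$\lcp(x,y)=\ell$, and that $G$ contains all the equalities it has found. Then
$x+h$ and $y+h$ are connected in~$G$ for $0\le h<\ell$. The analogous statement
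holds for leftward queries.
\label{connect}
\end{proposition}
{\bf Proof.} Replace each letter by the pair consisting of this letter and the
number of the component of its position. Order the pairs lexicographically. No
comparison made by the algorithm changes its outcome, so the answer $\ell$ is also
correct for the new word. \qed

We choose the queries by a difference cover, a device used for suffix sorting
in~\cite{BK} and for general alphabets in~\cite{Kos16,GKRW,EGG}. To
{\it $r$-sample} a factor~$v$, number its positions from~1 and mark those divisible
by $r$ or by $r+1$. Merge sort the suffixes of~$v$ starting at marked positions,
comparing two suffixes by an extension query and at most one letter comparison.
Then ask an extension query for each pair of neighbours in the sorted order. Do the
same for the reversed prefixes ending at marked positions. All equalities found are
added to~$G$. This uses $O((|v|/r)\log|v|)$ queries.

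\begin{lemma}
The $r$-sampling of~$v$ certifies every repeat within~$v$ with $c\ge r(r+1)$.
\label{sample}
\end{lemma}
{\bf Proof.} By the Chinese remainder theorem, the left copy contains a
position~$x$ such that $r$ divides $x$ and $r+1$ divides $x+p$. Both positions are
marked. Let $\ell$ be the length of the longest common prefix of their suffixes
in~$v$. Every pair of neighbours between these suffixes in the sorted order has a
common prefix of length at least~$\ell$. By Proposition~\ref{connect}, $x+h$ and
$x+p+h$ are connected for $0\le h<\ell$. This covers the part of the copy from $x$
rightwards, and the reversed prefixes cover the rest. \qed

The {\it $M$-windows} of a word are its factors of length $2M$ starting at
positions $1,M+1,2M+1,\ldots$, truncated at the end of the word. Their total length
is at most twice that of the word, and every factor of length at most~$M$ lies in
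one of them. Put $M(r)=2\alpha r(r+1)$. An $\alpha$-repeat has length
$p+c\le2\alpha c$, so
\begin{equation}
\text{every $\alpha$-repeat with $c<r(r+1)$ has length less than $M(r)$.}
\label{short}
\end{equation}

The next lemma saves comparisons but not time. The trick of omitting comparisons
whose outcome is already known is taken from~\cite{Kos15,GKRW}.
\begin{lemma}
In a factor $v$ of length~$m$, all $\alpha$-repeats longer than $M(\alpha)$ can be
certified with $O(m)$ comparisons in $m^{O(1)}$ time.
\label{fewcomp}
\end{lemma}
{\bf Proof.} Let $r_k=2^k\alpha$. For each $k\ge0$ with $r_k\le m$, we
$r_k$-sample all $M(r_{k+1})$-windows of~$v$. By~(\ref{short}), an $\alpha$-repeat
longer than $M(\alpha)$ satisfies $r_k(r_k+1)\le c<r_{k+1}(r_{k+1}+1)$ for one of
these~$k$, and then it lies in an $M(r_{k+1})$-window. So it is certified by
Lemma~\ref{sample}.

Since $M(r_{k+1})=O(r_k^3)$, the number of queries is
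$O(\sum_k(m/r_k)\log r_k)=O(m)$. Answer each by a direct scan, skipping pairs of
positions already connected by equalities found during this procedure. Each
successful comparison joins two components, so there are fewer than $m$ of them.
Each query makes at most one unsuccessful comparison, which also gives the order
needed for sorting. \qed

We now apply Lemma~\ref{lce} twice to reach very short windows. On these we use a
precomputed decision tree, as is done for other problems in~\cite{Larmore,PR}.

\begin{theorem}
Let $w$ be a word of length~$n$ over an ordered alphabet, and let
$2\le\alpha\le n$ be an integer. In $O(n\log\alpha)$ time and $O(n)$ space we can
compute a word $\hat w$ of length~$n$ over $\{1,\ldots,n\}$ that has exactly the
same $\alpha$-repeats as~$w$.
\label{reduce}
\end{theorem}
{\bf Proof.} Say that {\it $M$ is reached} if all $\alpha$-repeats of~$w$ longer
than~$M$ are certified. Initially $n$ is reached.

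Suppose $M$ is reached. Put $r=\lceil\log(2M)\rceil^{10}$ and $r$-sample every
$M$-window, using a separate structure from Lemma~\ref{lce} for each. (Windows of
length below~4 are scanned directly.) A window of length $m\le2M$ costs
$O(m+(m/r)\log^{10}m)=O(m)$ time, so the whole pass costs $O(n)$. An
$\alpha$-repeat that was uncertified before the pass lies in an $M$-window. So by
Lemma~\ref{sample} and~(\ref{short}), the pass reaches $M(r)=O(\alpha\log^{20}M)$.
After two passes we have reached a value
$$
M^*=O\bigl(\alpha(\log\alpha+\log\log n)^{20}\bigr).
$$

If $\alpha\ge\log\log n$, then $M^*=\alpha^{O(1)}$. Otherwise put
$m=2M^*=O((\log\log n)^{21})$. Run the procedure of Lemma~\ref{fewcomp} on all
words of length~$m$ over $\{1,\ldots,m\}$, and merge the resulting sequences of
comparisons and outcomes into a ternary decision tree. This takes
$m^{m+O(1)}=O(n)$ time and space, and the tree has depth $O(m)$. Every word of
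length~$m$ is order-isomorphic to one of the words tried. Hence we can carry out
the comparisons of the procedure on each $M^*$-window of length~$m$ in $O(m)$ time,
by walking down the tree. On the at most two shorter windows we run the procedure
itself. This reaches $M(\alpha)=O(\alpha^3)$ in $O(n)$ time.

In both cases some $M=\alpha^{O(1)}$ has been reached in $O(n)$ time, and hence
with $O(n)$ edges. Now sort the letters of each $M$-window, in $O(n\log\alpha)$
total time. From this step add to~$G$ only the edges between equal neighbours in
the sorted order. Then every $\alpha$-repeat is certified, and $G$ still has
$O(n)$ edges.

Let $\hat w[x]$ be the number of the component of~$x$ in~$G$. Positions with equal
letters in $\hat w$ have equal letters in~$w$, so every repeat of $\hat w$ is a
repeat of~$w$. Every $\alpha$-repeat of~$w$ is certified, so it is a repeat
of~$\hat w$. \qed

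Extending an $\alpha$-repeat by one letter preserves the inequality
$p\le\alpha c$, and so does replacing $p$ by a smaller period of the same factor.
Therefore the set of $\alpha$-repeats determines which of its members are maximal
and which are principal. By Proposition~\ref{corresp}, the words $w$ and $\hat w$
have the same maximal $\delta$-subrepetitions, with the same minimal periods.
Applying Theorem~\ref{integer} to~$\hat w$ gives our main result.

\begin{theorem}
For every $0<\delta<1$, all maximal $\delta$-subrepetitions of a word of
length~$n$ over any ordered alphabet can be reported deterministically, with their
minimal periods, in $O(n/\delta)$ time and $O(n)$ working space.
\label{main}
\end{theorem}

\section{Conclusion}

Theorem~\ref{main} answers the question of~\cite{Kol22}, and by
Proposition~\ref{lower} its running time is optimal in the worst case. The
algorithm examines every maximal $\alpha$-repeat, so it also lists all maximal
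$\alpha$-gapped repeats in $O(\alpha n)$ time and $O(n)$ working space. This
extends the time bound of~\cite{CKK,GIIKM} to ordered alphabets.

Our algorithm visits all active cells even when it has little to report. We leave
open whether Problem~\ref{mainprob} can be solved over an integer alphabet in
$O(n+S)$ time, where $S$ is the size of the output.

\end{document}
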